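# Finite and infinite $(p,k+2)$-theorems for piercing fat sets by $k$-flats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a family of compact $\rho$-fat convex sets in $\mathbb R^d$ such that among any $p$ members, some $k+2$ meet a common $k$-flat. We prove that $O(p^{k+1}\log p)$ $k$-flats pierce $\mathcal F$, which settles a conjecture of Jung and Pálvölgyi. The theorem holds without convexity, for unions of boundedly many "plump" sets, and in this generality the exponent $k+1$ is optimal. We also extend the $(\aleph_0,k+2)$-theorems of Keller–Perles and Chakraborty–Ghosh–Nandi to a class strictly containing both of theirs.

## 1. Introduction

Fix $0\le k<d$. All sets to be pierced are nonempty compact subsets of $\mathbb R^d$, and $B(x,r)$ denotes a closed ball. A *transversal* of some sets is a $k$-flat meeting all of them. Let $\tau(\mathcal F)$ be the least number of $k$-flats that together pierce all members of $\mathcal F$. The family $\mathcal F$ has the *$(p,q)$-property* if among any $p$ members some $q$ have a transversal. We allow $p=\aleph_0$.

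### Previous results

Suppose $B(x,r)\subseteq K\subseteq B(x,r')$. Then $K$ is *$\rho$-fat* if $r'\le\rho r$. It is a *near-ball* with constant $\kappa$ if $r'\le\min(\kappa r,\kappa+r)$.

For general convex sets, the $(p,d+1)$-property bounds $\tau$ when $k=0$ (Alon–Kleitman [4]) and when $k=d-1$ (Alon–Kalai [2]). For lines in $\mathbb R^3$ there is neither a finite [3] nor an infinite [7] $(p,q)$-theorem. Under fatness assumptions, the best known results are the following.

* **Keller and Perles [14].** For near-balls with a common constant, the $(\aleph_0,k+2)$-property implies $\tau<\infty$.
* **Chakraborty, Ghosh and Nandi [8].** The same holds for $\rho$-fat convex sets. They also show that near-balls satisfy no finite $(p,q)$-theorem for $k=0$.
* **Jung and Pálvölgyi [12].** For balls, the $(p,k+2)$-property bounds $\tau$ in terms of $p$ and $d$. For $\rho$-fat convex sets, a fractional Helly theorem holds. In [13] they derive infinite theorems from finite ones together with fractional Helly theorems.

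Jung and Pálvölgyi [12] conjectured a finite $(p,k+2)$-theorem for $\rho$-fat convex sets. They noted that it was unknown even with $k+2$ replaced by any larger constant, for lack of a weak $\varepsilon$-net theorem. To my knowledge, the conjecture has remained open for $1\le k\le d-2$.

### New results

Let $0<\gamma\le1$. Call $K$ *$\gamma$-plump at scale $t$* if, for every $y\in K$, the set $K\cap B(y,t)$ contains a ball of radius $\gamma t$. (The term is borrowed from Martio and Väisälä.)

* $K$ is **$\gamma$-plump** if this holds for all $0\le t\le\operatorname{diam}K$.
* For $R>0$, $K$ is **weakly $(\gamma,R)$-plump** if this holds at the two scales $t=\operatorname{diam}K$ and $t=\min(R,\operatorname{diam}K)$.

A $\rho$-fat convex set is $\frac1{2\rho}$-plump: shrink it towards $y$ by the factor $t/\operatorname{diam}K$. Single points are plump. So are all similar copies of a fixed solid torus, spherical shell or nonconvex polyhedral body, with a common $\gamma$.

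**Theorem 1.** Let $p\ge k+2$ be an integer. Suppose every member of $\mathcal F$ is a union of at most $s$ $\gamma$-plump sets, and $\mathcal F$ has the $(p,k+2)$-property. Then
$$\tau(\mathcal F)\le C(d,\gamma,s)\,p^{k+1}\log p .$$
In particular, the conjecture of Jung and Pálvölgyi is true.

**Corollary (weak $\varepsilon$-nets).** Let $\mathcal L$ be a nonempty finite multiset of $k$-flats and $0<\varepsilon\le\frac12$. There are $O_{d,\gamma}(\varepsilon^{-k-1}\log\frac1\varepsilon)$ $k$-flats piercing every $\gamma$-plump set that meets at least $\varepsilon|\mathcal L|$ flats of $\mathcal L$.

Indeed, by averaging, these sets have the $(p,k+2)$-property for $p=\lfloor (k+1)/\varepsilon\rfloor+1$.

**Theorem 2.** Fix $\gamma,R,s$. Suppose every member of $\mathcal F$ is a union of at most $s$ weakly $(\gamma,R)$-plump sets. Then $\tau(\mathcal F)<\infty$ if and only if $\mathcal F$ has the $(\aleph_0,k+2)$-property.

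A near-ball is weakly $(1/R,R)$-plump for $R=2\kappa+2$. The condition at scale $\operatorname{diam}K$ follows from $\operatorname{diam}K\le2\kappa r$. If $\operatorname{diam}K>R$, then $r>1$, and $B(y,\kappa+2)\cap B(x,r)$ contains a unit ball for every $y\in K$.

Thus Theorem 2 contains the $(\aleph_0,k+2)$-theorems of both [14] and [8]. It is strictly stronger already for $s=1$: similar tori of unbounded sizes are neither convex nor near-balls with a common constant. For $s\ge2$ the members need not be fat at all.

**Theorem 3 (sharpness).**

(a) For $1\le k<d$ and $\delta>0$ there is an $s$ with the following property. For infinitely many $p$, some finite family of sets of at most $s$ points each has the $(p,k+2)$-property and $\tau\ge p^{k+1-\delta}$.

(b) For all $0\le k<d$ and $q\ge k+2$, there are finite families of near-balls with constant $2$ that have the $(q,q)$-property and arbitrarily large $\tau$.

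So Theorem 1 fails with any smaller exponent (for $k=0$ this is trivial), and it fails for weakly plump sets. Part (b) extends the negative result of [8] to all $k$. I do not claim that the exponent is optimal for single convex sets.

**Methods.** The Alon–Kleitman scheme needs weak nets as an input, so we proceed differently. We apply the minimax theorem to a game whose strategies are whole *subfamilies* of $\mathcal F$. The symmetry argument resembles fractional domination in tournaments [1]. Linearization and cuttings are used as in semialgebraic regularity lemmas [11]. The proof of Theorem 2 develops Keller and Perles' idea of projecting along limit directions.

## 2. Two geometric lemmas

For each set $K$ fix $x_K\in K$ and put $r_K=\operatorname{diam}K$, so that $K\subseteq B(x_K,r_K)$. Let $\Lambda=2k+3$.

Say that $K_1,\dots,K_{k+1}$ **control** $K$ if every $k$-flat meeting all the balls $B(x_{K_i},r_{K_i})$ also meets $B(x_K,\Lambda r_K)$. This relation depends only on the centres and radii.

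**Lemma 4.** If $K_1,\dots,K_{k+2}$ have a transversal, then one of them is controlled by the others.

*Proof.* Choose $y_i\in K_i$ on the transversal. There is a nontrivial relation $\sum c_iy_i=0$ with $\sum c_i=0$. Among the indices with $c_j\neq0$, choose $j$ maximizing $|c_j|r_{K_j}$. With $\alpha_i=-c_i/c_j$ we have
$$y_j=\sum_{i\ne j}\alpha_iy_i,\qquad \sum_{i\neq j}\alpha_i=1,\qquad |\alpha_i|r_{K_i}\le r_{K_j}.$$
A flat containing points $y_i'\in B(x_{K_i},r_{K_i})$ for all $i\ne j$ also contains $\sum_{i\ne j}\alpha_iy_i'$. This point is within $2(k+1)r_{K_j}$ of $y_j$, hence within $\Lambda r_{K_j}$ of $x_{K_j}$. ∎

The next lemma replaces arbitrarily many flats by boundedly many, at all scales at once.

**Lemma 5.** For every finite set $\mathcal L$ of $k$-flats there is a set $\mathcal N(\mathcal L)$ of $O_{d,\gamma}(1)$ $k$-flats that pierces every $\gamma$-plump set $K$ such that

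1. some flat of $\mathcal L$ meets $K$, and
2. every flat of $\mathcal L$ meets $B(x_K,\Lambda r_K)$.

*Proof.* After a permutation of coordinates, any $k$-flat is the graph of an affine map $\mathbb R^k\to\mathbb R^{d-k}$ whose matrix has entries in $[-1,1]$. To see this, take a $k\times k$ minor of largest absolute value in a basis matrix and use Cramer's rule. Such a map is $d$-Lipschitz.

Split $\mathcal L$ into at most $\binom dk$ parts accordingly. If $K$ satisfies 1 and 2, then it does so for one of the parts. So we may assume that $\mathcal L$ is a nonempty set of $d$-Lipschitz affine maps $\mathbb R^k\to\mathbb R^{d-k}$, identified with their graphs.

*Construction.* Fix $f_0\in\mathcal L$. Let $\Phi$ be the set of all coordinate functions of the maps $f-f_0$, $f\in\mathcal L$. These are $2d$-Lipschitz affine functions, and they span a space of dimension $l\le k+1\le d$. Choose a basis $a_1,\dots,a_l\in\Phi$ of this space with the largest absolute determinant. By Cramer's rule, every member of $\Phi$ is a combination of the $a_i$ with coefficients in $[-1,1]$.

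Put $c=1/(2(d+1)(\Lambda+1))$, so $c\le 1/(8(d+1))$. Let $W$ be a $(\gamma c/2)$-dense subset of $B(0,2d^2+2)\subset\mathbb R^{d-k}$ of size $O_{d,\gamma}(1)$. Let $\mathcal N(\mathcal L)$ consist of $f_0$ and the affine maps
$$u\mapsto f_0(u)+a_i(u)\,w\qquad(1\le i\le l,\ w\in W).$$

*Verification.* Let $K$ satisfy 1 and 2, and take $y=(u,f(u))\in K$ with $f\in\mathcal L$. Put $h=\max_i|a_i(u)|$, with $h=0$ if $l=0$. Then
$$|f(u)-f_0(u)|\le d^2h.$$
If $h=0$, then $f_0$ passes through $y$. Otherwise choose $a\in\{a_1,\dots,a_l\}$ with $|a(u)|=h$.

By 2, every $g\in\mathcal L$ passes within $(\Lambda+1)r_K$ of $y$. Since $g$ is $d$-Lipschitz,
$$|g(u)-f(u)|\le(d+1)(\Lambda+1)r_K.$$
This also applies to $f_0$, and $a$ is a coordinate of some $g-f_0$. Hence $t:=ch\le r_K$. By plumpness, $K\cap B(y,t)$ contains a ball of radius $\gamma t$, say with centre $(u',z)$.

We have $|a(u')-a(u)|\le2dt\le h/4$, so $h/2\le|a(u')|\le2h$. Moreover,
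$$|z-f_0(u')|\le|z-f(u)|+|f(u)-f_0(u)|+|f_0(u)-f_0(u')|\le t+d^2h+dt\le(d^2+1)h.$$
Thus $w^*=(z-f_0(u'))/a(u')$ has norm at most $2d^2+2$. Take $w\in W$ within $\gamma c/2$ of $w^*$. Then
$$|f_0(u')+a(u')w-z|\le 2h\cdot\gamma c/2=\gamma t,$$
so the graph of $f_0+aw$ meets $K$. ∎

## 3. Proof of Theorem 1

We use von Neumann's minimax theorem, Tarski–Seidenberg quantifier elimination, and the cutting lemma in its standard weighted form.

**Cutting lemma** (Chazelle–Friedman [9]; see also [16]). Given finitely many hyperplanes in $\mathbb R^D$ with nonnegative weights of total at most $\omega$, and $r\ge1$, one can cover $\mathbb R^D$ by $O_D(r^D)$ full-dimensional polyhedra with the following properties. Each is an intersection of at most $D+1$ closed half-spaces. The hyperplanes meeting the interior of any one of them have total weight at most $\omega/r$.

Put $m=k+2$. Implied constants in this section depend only on $d,\gamma,s$.

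We may assume that $\mathcal F$ is finite, by the compactness argument of [14]. Indeed, suppose that $\tau$ attains its maximum $n$ over finite subfamilies at $\mathcal F_0$. In any $n$-tuple of flats piercing $\mathcal F_0$, every flat meets $\bigcup\mathcal F_0$, so these tuples form a compact space. Piercing a given member is a closed condition. The finite intersection property gives $\tau(\mathcal F)=n$.

The $(p,m)$-property also applies to lists of $p$ members with repetitions, because any $k+1$ sets have a transversal.

### Step 1. Homogeneous subfamilies

Write each $K\in\mathcal F$ as $K^1\cup\dots\cup K^s$ with $\gamma$-plump *pieces* $K^a$, repeating pieces if necessary. Let $b(K)=(x_{K^a},r_{K^a})_{a\in[s]}\in\mathbb R^{s(d+1)}$.

For $j\in[m]$ and $(a_1,\dots,a_m)\in[s]^m$, the statement "$K_j^{a_j}$ is controlled by the $K_i^{a_i}$, $i\ne j$" is a first-order formula over the reals in $b(K_1),\dots,b(K_m)$. By quantifier elimination, it is a Boolean combination of polynomial inequalities
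$$P(b(K_1),\dots,b(K_m))>0.$$
Let $\mathcal P$ be the finite set of all these polynomials, closed under permuting the $m$ arguments. It depends only on $d,k,s$.

Call subfamilies $\mathcal A_1,\dots,\mathcal A_m\subseteq\mathcal F$ **homogeneous** if, for each $P\in\mathcal P$, the truth value of this inequality is constant on $\mathcal A_1\times\dots\times\mathcal A_m$.

**Claim 6.** To any $k+1$ subfamilies of $\mathcal F$ one can assign a set $\mathcal N(\mathcal A_1,\dots,\mathcal A_{k+1})$ of $O(1)$ $k$-flats so that the following holds. If $\mathcal A_1,\dots,\mathcal A_m$ are homogeneous and the sets $K_i\in\mathcal A_i$ have a transversal, then some $K_j$ is pierced by $\mathcal N((\mathcal A_i)_{i\ne j})$.

*Proof.* Fix a finite set $\mathcal L_0$ of flats that contains a transversal for each $m$-tuple of pieces that has one. For $a\in[s]^{k+1}$, let $\mathcal L_a$ consist of the flats of $\mathcal L_0$ that, for every $i$, meet the $a_i$-th piece of *some* member of $\mathcal A_i$. Using Lemma 5, define
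$$\mathcal N(\mathcal A_1,\dots,\mathcal A_{k+1})=\bigcup_a\mathcal N(\mathcal L_a).$$

In the situation of the claim, some $F\in\mathcal L_0$ meets pieces $K_1^{a_1},\dots,K_m^{a_m}$. By Lemma 4, one of them, $K_j^{a_j}$, is controlled by the others. By homogeneity, this remains true when each $K_i$, $i\ne j$, is replaced by any member of $\mathcal A_i$.

Consider the set $\mathcal L_{(a_i)_{i\ne j}}$ defined from $(\mathcal A_i)_{i\neq j}$. We have just shown that it satisfies condition 2 of Lemma 5 for $K_j^{a_j}$. It contains $F$, so it satisfies condition 1 too. ∎

### Step 2. Cells

Let $\psi(K)\in\mathbb R^D$ list all nonconstant monomials in $b(K)$ up to the largest degree occurring in $\mathcal P$. Then $D=O(1)$. Each $P\in\mathcal P$ can be written as
$$P(b(K_1),\dots,b(K_m))=M(\psi(K_1),\dots,\psi(K_m)),$$
where $M$ is affine in each of its $m$ arguments separately. Let $\mathcal M$ be the set of these functions $M$; it is closed under permuting arguments. Since $\mathcal F$ is finite, multiplying them all by a large constant ensures that
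$$M\bigl(\psi(\mathcal F)^m\bigr)\subseteq(-\infty,0]\cup[m+1,\infty)\qquad(M\in\mathcal M).\tag{1}$$

Fix a $D$-simplex $Q\supseteq\psi(\mathcal F)$. A **cell** is a pair $(\mathcal A,V)$ with $\emptyset\ne\mathcal A\subseteq\mathcal F$, $V\in Q^{D+1}$ and $\psi(\mathcal A)\subseteq\operatorname{conv}V$. The entries of $V$ are its *vertices*.

Choose $\eta>0$ so that, on $Q^m$, moving one argument by at most $\eta$ changes each $M\in\mathcal M$ by at most $\frac13$. By compactness, there is a **finite** set $X$ of cells with the following property: for every cell $(\mathcal A,V)$ there is $(\mathcal A,V')\in X$ whose vertices are within $\eta$ of the corresponding vertices of $V$. The size of $X$ will not matter.

### Step 3. The game

Let $S$ be a sequence of $2p-1$ cells of $X$. Letting $(\mathcal A_1,V_1),\dots,(\mathcal A_{k+1},V_{k+1})$ range over all subsequences of $S$ of length $k+1$, define:

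* $\mathcal N(S)$, the union of the sets $\mathcal N(\mathcal A_1,\dots,\mathcal A_{k+1})$;
* $\mathcal H(S)$, the set of affine functions $z\mapsto M(v_1,\dots,v_{k+1},z)-\theta$, where $M\in\mathcal M$, $v_i$ is a vertex of $V_i$, and $\theta\in\{1,\dots,m\}$.

Both sets have size $O(p^{k+1})$.

An affine function $h$ *cuts* $V$ if $\min_Vh<-\frac13$ and $\max_Vh>\frac13$. Say that $S$ **beats** the cell $(\mathcal A,V)$ if some $h\in\mathcal H(S)$ cuts $V$, or if $\mathcal N(S)$ pierces *every* member of $\mathcal A$.

**Claim 7.** In any sequence of $2p$ cells of $X$, fewer than $p$ terms are not beaten by the sequence of the other $2p-1$ terms.

*Proof.* Suppose $p$ terms are unbeaten. From each of them choose a member not pierced by $\mathcal N(S)$, where $S$ is the sequence of the other terms. Some $m$ of the chosen members have a transversal. Denote these, in order, by $K_i\in\mathcal A_i$, with cells $(\mathcal A_i,V_i)$, $i\in[m]$. By Claim 6, the subfamilies $\mathcal A_1,\dots,\mathcal A_m$ are not homogeneous.

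By (1), some $M\in\mathcal M$ therefore takes both a value $\le0$ and a value $\ge m+1$ on $\prod_i\operatorname{conv}V_i$. Since $M$ is affine in each argument, its extrema on this product are attained at tuples of vertices. Pass from a minimizing tuple to a maximizing tuple, changing the $i$-th vertex at step $i$. This gives values $\mu_0,\mu_1,\dots,\mu_m$ of $M$ with $\mu_0\le0$ and $\mu_m\ge m+1$.

The cell $(\mathcal A_i,V_i)$ is unbeaten. So the function obtained from $M-i$ by fixing the other $m-1$ vertices at step $i$ does not cut $V_i$. Hence
$$\mu_{i-1}<i-\tfrac13\quad\Longrightarrow\quad\mu_i\le i+\tfrac13<(i+1)-\tfrac13 .$$
By induction $\mu_m\le m+\frac13$, a contradiction. ∎

Let $\lambda$ be any probability distribution on $X$, and draw $2p$ cells independently from $\lambda$. By Claim 7 and symmetry, the first $2p-1$ beat the last with probability at least $\frac12$. So some $S\in X^{2p-1}$ beats a set of cells of $\lambda$-measure at least $\frac12$.

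The minimax theorem now gives a random $S\in X^{2p-1}$ such that
$$\Pr[S\text{ beats }\sigma]\ge\tfrac12\qquad\text{for every }\sigma\in X.\tag{2}$$

### Step 4. Polynomially many cells suffice

Give each affine function $h$ the weight $\Pr[h\in\mathcal H(S)]$. Only finitely many weights are nonzero, and their total is at most some $\omega$ with $1\le\omega=O(p^{k+1})$. Apply the cutting lemma with $r=4\omega$ to the zero sets of the nonconstant functions.

Intersect each resulting polyhedron with $Q$. Each intersection has $O(1)$ vertices, so by Carathéodory's theorem it is a union of $O(1)$ sets $\operatorname{conv}V$ with $V\in Q^{D+1}$. Thus $Q$ is covered by $J=O(p^{D(k+1)})$ such sets. For each of them, the functions taking both positive and negative values on $V$ have total weight at most $\frac14$.

For each such $V$, let $\mathcal A=\{K\in\mathcal F:\psi(K)\in\operatorname{conv}V\}$. These at most $J$ subfamilies cover $\mathcal F$. If $\mathcal A\ne\emptyset$, take the approximating cell $(\mathcal A,V')\in X$.

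By the choice of $\eta$, any $h\in\mathcal H(S)$ that cuts $V'$ takes both positive and negative values on $V$. So $V'$ is cut with probability at most $\frac14$. By (2),
$$\Pr[\mathcal N(S)\text{ pierces every member of }\mathcal A]\ge\tfrac14 .$$
Take $\ell=O(\log p)$ independent copies of $S$, where $J(3/4)^\ell<1$. With positive probability, their sets $\mathcal N(S)$ together pierce all these subfamilies. Hence $\tau(\mathcal F)=O(p^{k+1}\log p)$. ∎

## 4. Proof of Theorem 2

If $\tau(\mathcal F)<\infty$, the $(\aleph_0,k+2)$-property follows from the pigeonhole principle. So assume that $\tau(\mathcal F)$ is infinite. We construct infinitely many members, no $k+2$ of which have a transversal.

The subfamilies $\{K\in\mathcal F:K\cap F=\emptyset\}$, where $F$ ranges over $k$-flats, have the finite intersection property. Extend them to an ultrafilter $\mathcal U$ on $\mathcal F$. "Almost all $K$" will mean all $K$ in some member of $\mathcal U$. Thus:

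$(*)$ Any finitely many flats of dimension at most $k$ miss almost all $K$.

In particular, $\mathcal U$ is nonprincipal. Write $K=K^1\cup\dots\cup K^s$ with weakly $(\gamma,R)$-plump pieces.

**Lemma 8.** Let $E$ be a flat of dimension at most $k-1$, let $a\in[s]$, and let $\varepsilon>0$. Then $\operatorname{diam}K^a<\varepsilon\operatorname{dist}(K^a,E)$ for almost all $K$.

*Proof.* Translate so that $0\in E$. Suppose the inequality fails for $K$, and put $r=\operatorname{diam}K^a$. The projection of $K^a$ to $E^\perp$ contains a ball of radius $\gamma r$ whose centre has norm at most $(1+1/\varepsilon)r$.

Fix a finite $\frac{\gamma}{1+1/\varepsilon}$-dense subset $U$ of the unit sphere of $E^\perp$. Some line $\mathbb Ru$ with $u\in U$ meets that ball. So the finitely many flats $E+\mathbb Ru$, $u\in U$, pierce every $K$ for which the inequality fails. Now apply $(*)$. ∎

**Lemma 9.** Let $L$ be a $k$-dimensional linear subspace, let $\pi$ be the orthogonal projection onto $L^\perp$, and let $a,b\in[s]$. Then for almost all $K_1$, for almost all $K_2$, we have $\pi K_1^a\cap\pi K_2^b=\emptyset$.

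*Proof.* Let $Z$ be the set of $z\in L^\perp$ such that every neighbourhood of $z$ meets $\pi K^b$ for almost all $K$.

Suppose $Z$ contains distinct points $z,z'$. Then for almost all $K$ we have $\operatorname{diam}K^b\ge\delta:=|z-z'|/2$ and $\operatorname{dist}(z,\pi K^b)<1$. By weak plumpness, $\pi K^b\cap B(z,R+1)$ contains a ball of $L^\perp$ of radius $\gamma\min(R,\delta)$. Finitely many points pierce all such balls. So finitely many translates of $L$ pierce almost all $K$, contrary to $(*)$.

Hence $|Z|\le1$. By $(*)$, $\pi K_1^a\cap Z=\emptyset$ for almost all $K_1$. For such a $K_1$, every point of $\pi K_1^a$ has a neighbourhood that misses $\pi K_2^b$ for almost all $K_2$. Finitely many of these neighbourhoods cover the compact set $\pi K_1^a$. ∎

Write $\hat x=(x,1)\in\mathbb R^{d+1}$. For a linear subspace $V\subseteq\mathbb R^{d+1}$, call sets $A_1,\dots,A_n$ *independent modulo $V$* if $\hat x_1,\dots,\hat x_n$ are linearly independent modulo $V$ for all choices $x_i\in A_i$.

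**Lemma 10.** Let $1\le n\le k+2$, $\dim V=k+2-n$, and $a_1,\dots,a_n\in[s]$. Then for almost all $K_1$, …, for almost all $K_n$, the sets $K_1^{a_1},\dots,K_n^{a_n}$ are independent modulo $V$.

*Proof.* We use induction on $n$. For $n=1$, the set $\{x:\hat x\in V\}$ is empty or a $k$-flat, and $(*)$ applies.

Let $n\ge2$. If $V=L\times\{0\}$ with $\dim L=k$, then $n=2$ and the assertion is Lemma 9.

Otherwise, let $\Pi$ be the orthogonal projection onto $V^\perp$. There are a flat $E$ of dimension at most $k-1$ and a constant $c>0$ such that
$$|\Pi\hat x|\ge c\operatorname{dist}(x,E)\qquad\text{for all }x\in\mathbb R^d.\tag{3}$$
Indeed, if $V=L\times\{0\}$, take $E=L$. If $V\not\subseteq\mathbb R^d\times\{0\}$, take for $E$ the zero set of the affine map $x\mapsto\Pi\hat x$, which has dimension $\dim V-1$.

By (3) and Lemma 8, the set of unit vectors
$$\Omega_K=\{\Pi\hat x/|\Pi\hat x|:x\in K^{a_n}\}$$
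is defined for almost all $K$, and its diameter tends to $0$ along $\mathcal U$. By compactness of the sphere, there is a unit vector $u\in V^\perp$ such that each neighbourhood of $u$ contains $\Omega_K$ for almost all $K$.

Apply the induction hypothesis to $V+\mathbb Ru$. Fix $K_1,\dots,K_{n-1}$ whose specified pieces are independent modulo $V+\mathbb Ru$. Then $\Pi\hat x_1,\dots,\Pi\hat x_{n-1},u$ are linearly independent for all $x_i\in K_i^{a_i}$. Since the pieces are compact, this remains true when $u$ is replaced by any vector in some fixed neighbourhood of $u$. That neighbourhood contains $\Omega_{K_n}$ for almost all $K_n$, which proves the lemma. ∎

Call a tuple $(K_1,\dots,K_j)$, with $0\le j\le k+2$, *good* if for almost all $K_{j+1}$, …, for almost all $K_{k+2}$, the sets $K_1,\dots,K_{k+2}$ have no transversal.

Apply Lemma 10 with $V=\{0\}$ to each of the finitely many choices of $a_1,\dots,a_{k+2}$. It shows that the empty tuple is good. By definition, a good tuple of length less than $k+2$ stays good when almost any $K$ is appended.

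We can therefore choose distinct $K_1,K_2,\dots$ successively so that all subsequences of length at most $k+2$ are good. Each choice has to satisfy only finitely many conditions, and each condition holds for almost all $K$. No $k+2$ of the chosen sets have a transversal. ∎

## 5. Proof of Theorem 3

### Part (a)

We apply hypergraph containers to a grid, following Balogh–Solymosi [5] and Suk–Zeng [17]. See [10, 15] for related lower bounds on $(p,q)$-problems. The additional idea here is to form each set from $s$ independent random grid points. We use the following consequence of Campos and Samotij [6, Theorem A].

**Container theorem.** Let $H$ be an $m$-uniform hypergraph on $N$ vertices, and let $0<\theta\le1/(8m^2)$. There are at most $(N+1)^{8m^2\theta N}$ vertex sets, called containers, such that every independent set lies in one of them. For each container $C$ there is a family $\mathcal G$ of sets of size at least $2$, with $\sum_{E\in\mathcal G}\theta^{|E|}\le\theta N$, such that every edge of $H[C]$ contains a member of $\mathcal G$.

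Let $m=k+2\ge3$, and assume $\delta<1$. Fix $\xi\in(0,\frac12)$ and an integer $D\ge d$ with
$$(k+1-\delta)\Bigl(\tfrac1{k+1}+\xi\Bigr)<1-\tfrac kD.\tag{4}$$
Let $\eta>0$ be sufficiently small in terms of $k,D,\xi$, and then let $n$ be large. Constants in $O(\eta)$ depend only on $k$ and $D$. Put
$$G=[n]^D,\qquad N=n^D,\qquad \beta=N^{-\eta},\qquad L=\lceil\beta^{-m-1}\rceil,\qquad T=N^{\frac1{k+1}+\xi}.$$
Since $\eta$ is small, $L\le n$.

The edges of $H$ are the $m$-element sets $\{x_1,\dots,x_m\}\subseteq G$ satisfying $\sum c_ix_i=0$ for some integers $c_i$ with $\sum c_i=0$ and $0<|c_i|\le k!L^k$. Every edge lies in a $k$-flat.

For $j\le k+1$, a $j$-element set lies in at most $N^{k+1-j+O(\eta)}$ edges. This is because the coefficients and $k+1$ of the points determine the last point.

**Dense sets contain many edges.** We claim that every $C\subseteq G$ with $|C|\ge\beta N$ contains at least $N^{k+1-O(\eta)}$ edges.

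Choose $x\in\{1-kn,\dots,n\}^D$ and $v_1,\dots,v_k\in[\lfloor n/L\rfloor]^D$ uniformly and independently. Set $\varphi(t)=x+\sum t_iv_i$ for $t\in[L]^k$. For each $t$ we have $\Pr[\varphi(t)\in C]\ge\beta/(k+1)^D$.

Take independent uniform $t^1,\dots,t^m\in[L]^k$. By Jensen's inequality, all $\varphi(t^i)$ lie in $C$ with probability $\Omega(\beta^m)$. By the Schwartz–Zippel lemma, some $k+1$ of the $t^i$ are affinely dependent with probability $O(1/L)=O(\beta^{m+1})$. So we can fix $t^1,\dots,t^m$, with any $k+1$ of them affinely independent, such that
$$\Pr[\varphi(t^i)\in C\text{ for all }i]=\Omega(\beta^m).$$

By Cramer's rule, these $t^i$ have an affine dependence with nonzero integer coefficients $|c_i|\le k!L^k$. The points $\varphi(t^i)$ satisfy the same dependence, and they determine $\varphi$. This gives at least $\Omega(\beta^mN\lfloor n/L\rfloor^{Dk})\ge N^{k+1-O(\eta)}$ solutions of $\sum c_ix_i=0$ in $C^m$. At most $m^2N^k$ solutions have a repeated point. The claim follows.

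**Containers are small.** Apply the container theorem with $\theta=T/N$. A set $E$ with $2\le|E|\le k+1$ lies in at most $\theta^{|E|}N^{k+1+O(\eta)}/T^2$ edges. A set of size $m$ lies in at most $1=\theta^mN^{k+2}/T^{k+2}$ edges. So each container contains at most
$$\frac{N^{k+1+O(\eta)}}{T}+\frac{N^{k+2}}{T^{k+1}}\le N^{k+1-\xi+O(\eta)}$$
edges. For small $\eta$, the claim implies that every container has fewer than $\beta N$ points.

Put $p=\lceil18m^2T/\eta\rceil$. The probability that $p$ independent uniform points of $G$ contain no edge is then at most
$$N^{9m^2T}\beta^p\le N^{-\eta p/2}.$$

**The family.** Let $s=\lceil4/\eta\rceil$, which does not depend on $n$. For $i\in[N]$, let $K_i=\{x_{i,1},\dots,x_{i,s}\}$, where all the points are independent and uniform in $G$.

Consider a $p$-element set $I\subseteq[N]$. The probability that none of the $s$ sets $\{x_{i,a}:i\in I\}$, $a\in[s]$, contains an edge is at most $N^{-\eta ps/2}\le N^{-2p}$. There are at most $N^p$ choices of $I$. So with probability $1-o(1)$, the family has the $(p,k+2)$-property.

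A given point is chosen at least $j$ times with probability at most $(es/j)^j$. So with probability $1-o(1)$, no point is chosen more than $\log N$ times. Fix an outcome with both properties.

Map $G$ to $\mathbb R^d$ by a generic linear map. This preserves the $(p,k+2)$-property. Since $k+2\le d+1$, it also preserves affine independence of subsets of $G$ of size at most $k+2$. Hence the grid points mapped into any one $k$-flat lie in a $k$-flat of $\mathbb R^D$, and there are at most $n^k$ of them. Therefore
$$\tau\ge N^{1-k/D}/\log N.$$
By (4), this exceeds $p^{k+1-\delta}$ for large $n$. ∎

### Part (b)

Identify $\mathbb R^k$ with the span of the first $k$ coordinate vectors, and let $e_d$ be the last coordinate vector. For $n\ge q$, choose $x_1,\dots,x_n\in\mathbb R^k$ with any $k+1$ of them affinely independent. (For $k=0$, all $x_i=0$.)

For small $\eta>0$, put $h_i=\eta^i$ for $i\in[n]$. Give the $q$-element sets $I\subseteq[n]$ distinct heights $h_I\in\{\eta^{n+1},\eta^{n+2},\dots\}$. Define
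$$K_i=B(x_i+h_ie_d,\,h_i/2)\ \cup\ \{x_i+h_Ie_d:I\ni i\}.$$
Then $K_i\subseteq B(x_i+h_ie_d,h_i)$, so $K_i$ is a near-ball with constant $2$. The flat $\mathbb R^k+h_Ie_d$ meets every $K_i$ with $i\in I$. This gives the $(q,q)$-property.

Suppose a $k$-flat meets more than $q(k+1)$ of the sets. Choose a point of the flat in each of them, and label it by the corresponding height $h_i$ or $h_I$. Each label occurs at most $q$ times. So we find $k+2$ points $z_j$ from distinct sets and with distinct labels. They satisfy $\sum c_jz_j=0$ with $\sum c_j=0$ and $\max|c_j|=1$.

The projections of the $z_j$ to $\mathbb R^k$ are within $\eta$ of the corresponding points $x_i$. For small $\eta$, Cramer's rule gives $|c_j|\ge c_0$ for all $j$, where $c_0>0$ does not depend on $\eta$.

Let $h$ be the largest of the $k+2$ labels, and consider the last coordinate of $\sum c_jz_j$. The term labelled $h$ has absolute value at least $c_0h/2$. The other terms total at most $\frac32(k+1)\eta h$ in absolute value. For small $\eta$ the sum cannot vanish, a contradiction. Hence $\tau\ge n/(q(k+1))$. ∎

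## References

1. N. Alon, G. Brightwell, H. Kierstead, A. Kostochka, P. Winkler, Dominating sets in $k$-majority tournaments, *J. Combin. Theory Ser. B* 96 (2006).
2. N. Alon, G. Kalai, Bounding the piercing number, *Discrete Comput. Geom.* 13 (1995).
3. N. Alon, G. Kalai, J. Matoušek, R. Meshulam, Transversal numbers for hypergraphs arising in geometry, *Adv. Appl. Math.* 29 (2002).
4. N. Alon, D. Kleitman, Piercing convex sets and the Hadwiger–Debrunner $(p,q)$-problem, *Adv. Math.* 96 (1992).
5. J. Balogh, J. Solymosi, On the number of points in general position in the plane, *Discrete Analysis* (2018).
6. M. Campos, W. Samotij, Towards an optimal hypergraph container lemma, arXiv:2408.06617.
7. S. Chakraborty, A. Ghosh, No infinite $(p,q)$-theorem for piercing compact convex sets with lines in $\mathbb R^3$, arXiv:2509.06731.
8. S. Chakraborty, A. Ghosh, S. Nandi, Finite $k$-transversals of infinite families of fat convex sets, arXiv:2212.14091.
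9. B. Chazelle, J. Friedman, A deterministic view of random sampling and its use in geometry, *Combinatorica* 10 (1990).
10. W. Chen, G. Ge, Y. Shu, Hadwiger–Debrunner numbers from rainbow Turán numbers and beyond, arXiv:2611.19281.
11. J. Fox, J. Pach, A. Suk, A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing, *SIAM J. Comput.* 45 (2016).
12. A. Jung, D. Pálvölgyi, $k$-dimensional transversals for fat convex sets, *SoCG 2025*, LIPIcs 332, 61:1–61:12; arXiv:2311.15646.
13. A. Jung, D. Pálvölgyi, A note on infinite versions of $(p,q)$-theorems, arXiv:2412.04066.
14. C. Keller, M. A. Perles, An $(\aleph_0,k+2)$-theorem for $k$-transversals, arXiv:2306.02181.
15. C. Keller, S. Smorodinsky, New quantitative bounds for the $(p,q)$-theorem for unions of convex sets, arXiv:2608.13176.
16. J. Matoušek, Cutting hyperplane arrangements, *Discrete Comput. Geom.* 6 (1991); and *Lectures on Discrete Geometry*, Springer, 2002, §6.5.
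17. A. Suk, J. Zeng, On higher dimensional point sets in general position, *SoCG 2023*.
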